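\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EL}{\mathcal{EL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dpt}{\mathrm{dp}}
\newcommand{\Terms}{\mathcal{T}}
\newcommand{\NEXP}{\textsc{Nexptime}}

\begin{document}

\title{Disunification in $\EL$ is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that {\em disunification} in the description logic $\EL$ is decidable. A disunification problem asks for concepts that satisfy some given subsumptions and violate others. Baader, Borgwardt and Morawska showed two special cases to be NP-complete and left the general case open. We read subsumption as {\em refinement}, in the sense of refinement modal logic, so that solutions are built from refinements of one finite graph. A refinement may copy a part of a structure and then prune the copies differently. We use this to give each witness of a negative constraint a shape that no other tree can imitate, unless all its deep branches are periodic, in which case we shorten them. The outcome is an elementary bound on the size of a smallest solution. We also show that the problem is \NEXP-hard, already with a single negative constraint, and therefore strictly harder than unification.
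\end{abstract}

\tableofcontents

\section{Introduction}

The description logic $\EL$ forms concepts from concept names by conjunction and existential restriction. In modal terms it is the fragment of multi-modal logic with only $\top$, conjunction and diamonds. Subsumption in $\EL$ is tractable, and large medical ontologies are written in this logic or in mild extensions of it. Unification was proposed as a means of finding redundancy in ontologies \cite{BN01}: some names are declared to be variables, and one looks for definitions of them under which two concepts become equivalent. For $\EL$ this problem is NP-complete \cite{BM10}.

To rule out unwanted unifiers one also needs negative constraints, saying that a subsumption must fail. This gives {\em disunification}. Baader, Borgwardt and Morawska \cite{BBM16} proved NP-completeness for two special cases. In {\em dismatching}, one side of every negative constraint is free of variables. In {\em local} disunification, solutions must be assembled from subterms of the input. They left open whether the general problem is decidable, and to our knowledge it has stayed open. We show that it is decidable in elementary time, and that it is \NEXP-hard.

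We use the terminology of refinement modal logic, introduced by Bozzelli, van Ditmarsch, French, Hales and Pinchinat \cite{RML}. That logic quantifies over the refinements of a model, which are the models related to it by the `atoms' and `back' conditions of a bisimulation. Two observations from that work have counterparts here. First, refinement is characterized by the formulas built with diamonds. The corresponding description of subsumption turns disunification into a search through the refinements of a finite graph. Second, a refinement is a restriction of a bisimilar copy, so that parts of a structure can be duplicated and the duplicates pruned independently. A similar construction provides the freedom that negative constraints need.

\begin{quote}
{\em
Here is an example. Take variables $X_1,\dots,X_k$ and the constraints
\[ A \sqcap \exists r.X_i \sqsubseteq X_i, \qquad X_j \not\sqsubseteq X_i \quad (i\neq j). \]
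The positive constraint says that the value of $X_i$ is made from $r$ and $A$, and that it entails each of its own subterms. Its conjuncts are refinements of the graph with two states, an $r$-state with a loop and an edge to an $A$-state.

A first attempt is to let $X_i$ be the conjunction of the subterms of $\exists r^i.A$. This fails, because for $i<j$ the term meant to single out $X_i$ is also a subterm of the term for $X_j$. Now duplicate the loop and prune the two copies differently:
\[ T_i \ = \ \exists r.(\exists r^i.A \ \sqcap\ \exists r^{i+1}.\top). \]
The position where the copies are made is the same for all $i$, but the position where they come to differ is not. So no subterm of $T_j$ entails $T_i$ when $i\ne j$, and we get a solution by letting $X_i$ be the conjunction of the subterms of $T_i$.}
\end{quote}

The example shows the obstacle. Positive constraints push the parts of a witness into the values of variables, where they may destroy other witnesses. It also shows the remedy, when the constraints leave a choice along a cycle. When they leave no such choice, the deep branches of a witness are periodic and only their lengths matter. The proof has to make these two kinds of witness coexist with each other and with small witnesses, which cannot be changed at all.

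Previous work contributes several ingredients. The structural description of subsumption is from \cite{BKM99,BM10}. Our way of rebuilding a substitution from atoms of the input extends the local assignments of \cite{BM10,BBM16}. We keep track of small witnesses with the string matching automaton of \cite{AC75}. A related division, between periodic languages and languages that allow private patterns, is used for negated containment of strings in \cite{HHHL25}. The lower bound exploits that several upper bounds on one concept act as a product, as in \cite{BKM99,FJLPW19}.

\paragraph*{Overview of the paper}

Section \ref{sec.tech} fixes notation for forests, $\EL$ and disunification. Section \ref{sec.ref} recalls refinement and states a small model theorem for forests with negative requirements. Section \ref{sec.red} reduces disunification to that theorem, and Section \ref{sec.small} proves it. Section \ref{sec.compl} derives decidability and gives the lower bound.

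\section{Technical preliminaries}\label{sec.tech}

A {\em signature} $\Sigma$ is a finite set of {\em letters}, divided into concept names $A,B,\dots$ and role names $r,s,\dots$

\paragraph{Structures}
Forests are finite and unordered, and every node carries a letter. We write $|F|$ for the number of nodes of $F$, and $F_x$ for the subtree at node $x$. A node counts among its own ancestors and descendants. The {\em depth} $\dpt(x)$ is the distance from $x$ to its root. A {\em pruning} of $F$ is its restriction to a set of nodes closed under parents.

A {\em path} is a non-empty sequence of nodes, each a child of the one before. Its {\em word} is its sequence of letters. The {\em words of $x$} are the words of the paths that start at $x$. The {\em height} $\hgt(x)$ is the length of a longest word of $x$. The height of a forest is the largest height of a node, and $0$ if the forest is empty.

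Two words are {\em comparable} if one is a prefix of the other. A node is a {\em fork} if it has two incomparable words. Note that every ancestor of a fork is a fork, and that a node with several children need not be one. We apply these notions to a tree by applying them to its root.

\paragraph{The logic $\EL$}
{\em Terms} are given by
\[ C \ ::= \ \top \mid A \mid X \mid C\sqcap C \mid \exists r.C \]
where $X$ is a variable. A {\em concept} is a term without variables. An interpretation assigns a subset of its domain to each concept name and a binary relation to each role name. Then $\top$ denotes the domain, $\sqcap$ is intersection, and $\exists r.C$ denotes the set of elements with an $r$-successor in $C$. We write $C\sqsubseteq D$ if $C$ is included in $D$ in every interpretation, and $C\equiv D$ if this holds in both directions.

Terms of the forms $A$ and $\exists r.C$ are {\em atoms}. We identify a concept with a forest. The concept $\top$ is the empty forest, $\sqcap$ is disjoint union, $A$ is a single node, and $\exists r.C$ is a node with letter $r$ on top of the forest $C$. So concepts are the forests in which concept names occur only at leaves.

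\paragraph{Disunification}
A {\em disunification problem} $\Gamma$ consists of a signature $\Sigma$ and a Boolean combination of expressions $C\sqsubseteq D$, where $C,D$ are terms over $\Sigma$. A {\em substitution} $\sigma$ maps variables to concepts over $\Sigma$. It is a {\em solution} if it makes the Boolean combination true. We write $|\Gamma|$ for the size of the input. Infinite signatures are treated in Corollary \ref{cor.inf}.

\section{Refinement}\label{sec.ref}

In this section we recall refinement for trees, and formulate the combinatorial statement on which decidability rests.

\subsection{Refinement and its basic properties}

The following is the definition of \cite{RML}, for a single agent and for trees.

\begin{definition}[Refinement]
A tree $t$ {\em refines} a tree $u$, written $t\preceq u$, if their roots have the same letter and every immediate subtree of $t$ refines some immediate subtree of $u$. For a forest $C$ we write $t\preceq C$ if $t$ refines some tree of $C$. For nodes $x,y$ of a forest $F$ we abbreviate $F_x\preceq F_y$ to $x\preceq y$.
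\end{definition}

Equivalently, $t\preceq u$ if there is a {\em homomorphism} from $t$ to $u$, that is, a map preserving the root, the letters and the child relation. So $\preceq$ is a preorder.

\begin{proposition}[\cite{BKM99,BM10}]\label{prop.subs}
For concepts $C$ and $D$, we have $C\sqsubseteq D$ iff $t\preceq C$ for every tree $t$ of $D$.
\end{proposition}

We will often use the next lemma without reference.

\begin{lemma}\label{lem.basic} \
\begin{enumerate}
\item If $t\preceq u$, every word of $t$ is a word of $u$. Hence $\hgt(t)\le\hgt(u)$, and $u$ is a fork if $t$ is.
\item If $t$ is not a fork and $z$ is its longest word, then $t\preceq u$ iff $z$ is a word of $u$.
\item If $F'$ is a pruning of $F$ and $x$ is a node of $F'$, then $F'_x\preceq F_x$.
\item If $x$ and $y$ have the same letter and $x\not\preceq y$, then some child of $x$ refines no child of $y$.
\end{enumerate}
\end{lemma}
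\begin{proof}
For the second item, all words of $t$ are prefixes of $z$, so $t$ can be mapped level by level to a path with word $z$. The other items are immediate from the definition.
\end{proof}

In each forest we fix a child as in the last item and call it $\kappa(x,y)$.

\subsection{Refinement of coloured forests}

A {\em coloured forest} has a colour at each node, such that nodes of the same colour have the same letter.

\begin{definition}[Guard]
A {\em guard} on a coloured forest $F$ consists of a set $W$ of nodes that is closed under parents, and a set $Q_w$ of colours for each $w\in W$. The forest {\em respects} the guard if no $w\in W$ refines a node whose colour is in $Q_w$.
\end{definition}

In particular, the colour of $w$ itself is then not in $Q_w$.

\begin{definition}[Variant]
Given a guard on $F$, a coloured forest $F'$ is a {\em variant} of $F$ if:
\begin{itemize}
\item $F'$ contains the nodes of $W$, with the same colours, the same parents, and the same roots among them;
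\item every colour of $F'$ occurs in $F$, with the same letter;
\item whenever a colour occurs at a child of another colour in $F'$, it does so in $F$.
\end{itemize}
\end{definition}

Identifying the nodes of $F$ that have the same colour gives a finite graph. The trees of a variant are refinements of that graph. A pruning of $F$ that contains $W$ is a variant, and so is a variant of a variant.

\begin{theorem}[Small variants]\label{thm.small}
Let $F$ be a forest with at most $c$ colours that respects a guard with $K=|W|\geq 1$. Then the guard is respected by a variant $F'$ with
\[ |F'| \ \le\ 2^{2^{L^{O(K)}}}, \qquad\text{where}\quad L\le (2cK)^{2^{O(K^3)}}. \]
\end{theorem}

The proof is in Section \ref{sec.small}. We first show how the theorem applies.

\section{Disunification as refinement}\label{sec.red}

Fix a problem $\Gamma$ and a solution $\sigma$. Let $\Terms$ be the set of subterms of $\Gamma$ and let $n=|\Terms|$. The {\em type} of a tree $t$ is the set $\{C\in\Terms \mid t\preceq\sigma(C)\}$.

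\subsection{From a solution to a forest}\label{sec.forest}

For all $C,D\in\Terms$ with $\sigma(C)\not\sqsubseteq\sigma(D)$, choose a tree $t_{C,D}$ of $\sigma(D)$ such that $t_{C,D}\not\preceq\sigma(C)$. Let $F$ be the disjoint union of these trees. Colour each node $x$ by its letter together with the type of $F_x$. There are at most $c=|\Sigma|\cdot 2^n$ colours. By the type of a node, in $F$ or in a variant, we mean the type recorded in its colour.

We generate a set of {\em demands}. These are pairs $(w,C)$ of a node and a term that is not in its type.
\begin{itemize}
\item The root of $t_{C,D}$ together with $C$ is a demand.
\item Let $(w,C)$ be a demand, let $r$ be the letter of $w$, and let $\exists r.C'\in\Terms$ satisfy $\sigma(\exists r.C')\preceq\sigma(C)$. Then $F_w\not\preceq\sigma(\exists r.C')$, so $w$ has a child whose type does not contain $C'$. Choose one such child $w'$ and make $(w',C')$ a demand.
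\end{itemize}
In the second clause $\hgt(\sigma(C'))<\hgt(\sigma(C))$. So a chain of demands has at most $n$ members, and there are at most $n^{n+2}$ demands.

Let $W$ be the set of nodes that occur in demands. Let $Q_w$ be the set of colours whose type contains some $C$ such that $(w,C)$ is a demand. By transitivity of $\preceq$, the forest $F$ respects this guard.

\subsection{From a variant to a solution}

\begin{proposition}\label{prop.back}
If a variant $F'$ of $F$ respects the guard, then $\Gamma$ has a solution of size $(|F'|+|\Gamma|)^{O(n)}$.
\end{proposition}
\begin{proof}
We define a substitution $\sigma'$. For $C\in\Terms$ let $\widehat C$ be the forest that consists of
\begin{itemize}
\item the trees $F'_x$, for all nodes $x$ of $F'$ whose type contains $C$, and
\item the trees $\sigma'(E)$, for all atoms $E\in\Terms$ with $\sigma(E)\preceq\sigma(C)$.
\end{itemize}
Put $\sigma'(X)=\widehat X$. If a variable $Y$ occurs in an atom $E$ used for $\widehat X$, then $\hgt(\sigma(Y))<\hgt(\sigma(E))\le\hgt(\sigma(X))$. So the recursion is well-founded and has at most $n$ levels, which gives the size bound. The definition of types yields:
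\begin{equation}\label{eq.mono}
\text{if } \sigma(C)\sqsubseteq\sigma(D), \text{ then every tree of } \widehat D \text{ is a tree of } \widehat C.
\end{equation}

\medskip\noindent{\bf Claim 1.} $\sigma'(C)\equiv\widehat C$ for all $C\in\Terms$.

We use induction on $\hgt(\sigma(C))$, and within that on the size of $C$. For variables and $\top$ the claim is clear. A tree refines $\sigma(C_1\sqcap C_2)$ iff it refines $\sigma(C_1)$ or $\sigma(C_2)$, which settles conjunctions.

If $C$ is an atom, then $\sigma'(C)$ is a tree of $\widehat C$. So it suffices to show that every tree of $\widehat C$ refines $\sigma'(C)$. For $C=A$ all these trees are single nodes with letter $A$. Let $C=\exists r.D$. There are two kinds of tree in $\widehat C$.
\begin{itemize}
\item Let the type of $x$ contain $C$. Then $x$ has letter $r$. In $F$, every child of a node of that colour has $D$ in its type. So the same holds for every child $y$ of $x$ in $F'$. Hence $F'_y$ is a tree of $\widehat D\equiv\sigma'(D)$, and $F'_x\preceq\sigma'(C)$.
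\item Let $\sigma(E)\preceq\sigma(C)$. Then $E=\exists r.D'$ with $\sigma(D)\sqsubseteq\sigma(D')$. By (\ref{eq.mono}) and induction, $\sigma'(D)\sqsubseteq\sigma'(D')$. Hence $\sigma'(E)\preceq\sigma'(C)$.
\end{itemize}

\noindent{\bf Claim 2.} $F'_w\not\preceq\widehat C$ for every demand $(w,C)$.

We use induction on $\hgt(\sigma(C))$. As $F'$ respects the guard, $F'_w$ refines no tree $F'_x$ of $\widehat C$. Consider an atom $E$ with $\sigma(E)\preceq\sigma(C)$. If $E=A$, the letter of $w$ is not $A$, since $C$ is not in the type of $w$. If $E=\exists r.C'$ and $w$ has letter $r$, then there is a demand $(w',C')$ for a child $w'$ of $w$. By induction and Claim~1, $F'_{w'}\not\preceq\sigma'(C')$. In all cases $F'_w\not\preceq\sigma'(E)$.

\medskip

Now let $C,D\in\Terms$. If $\sigma(C)\sqsubseteq\sigma(D)$, then $\sigma'(C)\sqsubseteq\sigma'(D)$ by (\ref{eq.mono}) and Claim~1. Otherwise let $w$ be the root of $t_{C,D}$. Then $F'_w$ is a tree of $\widehat D$ that does not refine $\widehat C$, so $\sigma'(C)\not\sqsubseteq\sigma'(D)$. Thus $\sigma$ and $\sigma'$ agree on all subsumptions in $\Gamma$.
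\end{proof}

\section{Small variants}\label{sec.small}

We prove Theorem \ref{thm.small} in three steps. Copying makes all deep branches periodic, pruning bounds their number, and shortening bounds their length. Throughout, $K=|W|\ge 1$, so every node of $W$ has depth less than $K$.

\begin{definition}[Thin forest]
A forest is {\em $L$-thin} if the following holds for any two paths that start at depth at least $L$: if their words have a common prefix of length $L$, then their words are comparable.
\end{definition}

A pruning of an $L$-thin forest is $L$-thin. In an $L$-thin forest every fork has depth less than $2L$. Indeed, two paths from a node of depth at least $2L$ can both be extended upwards by the same $L$ nodes.

\subsection{Copying}

\begin{lemma}\label{lem.copy}
Let $F$ have at most $c$ colours and respect the guard, and let $J=K+K^3$. Then the guard is respected by an $L$-thin variant of $F$, for some $L$ with $K\le L\le (108c^2K^7)^{2^{J+1}}$.
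\end{lemma}

The proof occupies this subsection.

\paragraph{Choice of a scale}
Let $P_0$ be the least set of pairs of nodes such that:
\begin{itemize}
\item $(w,v)\in P_0$ for all $w,v\in W$ with $w\not\preceq v$;
\item if $(u,v)\in P_0$ and $u,v$ have the same letter, then $(\kappa(u,v),v')\in P_0$ for every child $v'\in W$ of $v$.
\end{itemize}
All $(u,v)\in P_0$ satisfy $u\not\preceq v$. An initial pair $(w,v)$ generates at most one pair for each descendant of $v$ in $W$, so $|P_0|\le K^3$. Let $W^+$ consist of $W$ and of the nodes $\kappa(u,v)$ for the pairs $(u,v)\in P_0$ with equal letters. Then $|W^+|\le J$.

For $d\ge1$ define
\[ N=c(Jd+1),\quad \ell=K+d+N,\quad m=\ell+N^2+K,\quad S=N^2+N+K, \]
and $f(d)=m+d+(K+1)S$. Then $d<f(d)\le 12KN^2\le 108c^2K^7d^2$. Let $d_0=1$ and $d_{i+1}=f(d_i)$. One of the $J+1$ intervals $(d_i,d_{i+1}]$ with $i\le J$ contains no height of a node of $W^+$. Fix $d=d_i$ for such an $i$, with the corresponding $N,\ell,m,S$, and put $L=f(d)$. Then $L$ satisfies the bounds of the lemma, and
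\begin{equation}\label{eq.gap}
\text{every node of $W^+$ of height at most $L$ has height at most $d$.}
\end{equation}

\paragraph{The graph of states}
Let $Z$ be the set of non-empty suffixes of the longest words of those nodes of $W^+$ that have height at most $d$ and are not forks. Then $|Z|\le Jd$.

The {\em state} of a path in $F$ is a pair: the colour of its first node, and the set of members of $Z$ that are prefixes of its word. This set is empty or determined by its longest member, so there are at most $N$ states. Draw an edge from the state of $\pi$ to the state of $\pi'$ whenever $\pi'$ is $\pi$ without its first node. Every state has a colour and hence a letter, so walks in this graph have words. The states of the successive suffixes of a path form a walk with the same word as the path.

\medskip\noindent{\bf Fact 1.} If a walk from a state $g$ has word $z\in Z$, then some node of $F$ with the colour of $g$ has the word $z$.

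We show by induction on $|z|$ that $z$ is in the second component of $g$. This is clear if $|z|=1$. Otherwise $z=az'$ with $z'\in Z$. Let the first edge of the walk come from paths $\pi,\pi'$. By induction $z'$ is a prefix of the word of $\pi'$. So $z$ is a prefix of the word of $\pi$, which proves the fact.

\medskip

Call a state {\em linear} if the words of all walks from it are pairwise comparable. Successors of linear states are linear.

\medskip\noindent{\bf Fact 2.} If two walks start at linear states and their words have a common prefix of length $N^2+1$, then their words are comparable.

Indeed, some pair of states repeats within the common prefix. So both starting states have infinite walks with one and the same word. By linearity, all words from either state are prefixes of that word.

\paragraph{Construction of the variant}
Call a node of $F$ {\em wild} if it has depth $\ell$ and some path from it has a non-linear state. Let $F^-$ be the pruning of $F$ that deletes all proper descendants of wild nodes. It contains $W$. Every path of $F^-$ that starts at depth greater than $\ell$ has a linear state. By Fact~2, and by extending paths upwards by $N^2$ nodes, we get:
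\begin{equation}\label{eq.nofork}
\text{no node of depth at least $\ell+N^2+1$ is a fork of $F^-$.}
\end{equation}

Call $w\in W$ {\em rich} if it has a wild descendant in $F$. Let $w_1,\dots,w_k$ be the rich nodes. We attach to each $w_i$ a new branch, its {\em code}.

Take a path $\pi_i$ from $w_i$ through a wild node, such that its suffix from that node has a non-linear state. Consider the walk formed by the suffixes of $\pi_i$. We index the positions of this walk, and of those derived from it, by depth, starting from $\dpt(w_i)$. The $N+1$ states at depths $K+d,\dots,\ell$ are non-linear, and two of them are the same state $g$. So $g$ lies on a cycle $\gamma$ of length at most $N$. Let $\alpha$ be the infinite walk that follows $\pi_i$ up to the first of these two positions and then repeats $\gamma$. Up to depth $K+d$ it spells the word of $\pi_i$.

Since $g$ is not linear, some walk from $g$ has a word that is not a prefix of the word of $\gamma^\omega$. Let $\eta$ be a shortest one. It deviates only at its last letter. Before that, no pair of a state and a position in $\gamma$ repeats, so $\eta$ has at most $N^2+1$ states. Let $\beta$ be the walk that follows $\alpha$ until it first completes a round of $\gamma$ at depth at least $m+d+iS$, and then follows $\eta$. The words of $\alpha$ and $\beta$ first differ at the depth $p_i$ where $\beta$ ends, and
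\[ m+d+iS \ <\ p_i \ <\ m+d+iS+N+N^2 . \]
Hence $m+d<p_i<L$, and $|p_i-p_j|\ge K$ for $i\ne j$.

The code of $w_i$ consists of new nodes. They form two paths from $w_i$ down to depth $p_i$, one coloured along $\alpha$ and the other along $\beta$. The two paths share their nodes down to depth $m$ and no further. Let $b_i$ be the shared node at depth $m$. So the two paths are exact copies for at least $d$ steps below $b_i$, and differ at their ends.

Let $F'$ be $F^-$ with all codes attached. Edges between states come from edges of $F$, so $F'$ is a variant of $F$. Code nodes have depth less than $L$, and $L>\ell+N^2$. So $F'$ is $L$-thin by Fact~2.

\paragraph{Correctness of the construction}
Let $w\in W$, and let $v$ be a node of $F'$ with colour in $Q_w$. Suppose that $F'_w\preceq F'_v$. We derive a contradiction.

\medskip\noindent{\bf Case 1: $w=w_i$ is rich.}

Let $h$ be a homomorphism from $F'_w$ to $F'_v$. It shifts all depths by $\delta=\dpt(v)-\dpt(w)$, and $\delta>-K$. The node $b_i$ is a fork, so $h(b_i)$ is a fork of $F'$. Its depth is $m+\delta\ge\ell+N^2+1$. Codes are attached only at nodes of $W$, so by (\ref{eq.nofork}) the node $h(b_i)$ belongs to the code of some $w_j$. The forks in a code have depth at most $m$, hence $\delta\le0$.

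Two words of $b_i$ first differ at depth $p_i$. So two words of $h(b_i)$ first differ at depth $p_i+\delta$. But incomparable words in the code of $w_j$ first differ at depth $p_j$. Thus $p_j=p_i+\delta$ with $|\delta|<K$, which gives $j=i$ and $\delta=0$. Then $h(b_i)=b_i$ and $v=w$. This is impossible, as the colour of $w$ is not in $Q_w$.

\medskip\noindent{\bf Case 2: $w$ is not rich.}

No descendant of $w$ is wild or rich, so $F'_w=F_w$. There are three possibilities for $v$.

Let $v$ be a node of $F^-$ outside $W$. There is no code below $v$, so $F_w\preceq F'_v\preceq F_v$. This contradicts that $F$ respects the guard.

Let $v$ be a code node. Its height is at most $L$, so $\hgt(w)\le d$ by (\ref{eq.gap}). The words of $v$ of length at most $d$ are pairwise comparable, because the two paths of a code agree down to depth $m+d$. So $w$ is not a fork, and its longest word $z$ is in $Z$. This word is spelled by a walk from a state with the colour of $v$. By Fact~1, some node of $F$ with that colour has the word $z$. Then $w$ refines that node in $F$, again a contradiction.

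Finally let $v\in W$. Then $(w,v)\in P_0$. It suffices to show that $F_u\not\preceq F'_y$ for all $(u,y)\in P_0$, and we do so by induction on the height of $y$ in $F$. We may assume that $u$ and $y$ have the same letter. Put $u'=\kappa(u,y)$, and suppose that $F_{u'}\preceq F'_{y'}$ for a child $y'$ of $y$ in $F'$.
\begin{itemize}
\item If $y'\in W$, this contradicts the induction hypothesis.
\item If $y'$ is a node of $F^-$ outside $W$, then $F'_{y'}\preceq F_{y'}$. This contradicts the choice of $u'$.
\item Otherwise $y=w_i$ for some $i$, and $y'$ is the first node of its code. As $u'\in W^+$, we get $\hgt(u')\le d$ from (\ref{eq.gap}). Since $\dpt(y')\le K$, the words of $y'$ of length at most $d$ are read along $\pi_i$. So $u'$ is not a fork, and it refines the child of $y$ on $\pi_i$. This also contradicts the choice of $u'$.
\end{itemize}
Hence $F'$ respects the guard, and Lemma \ref{lem.copy} is proved. \qed

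\subsection{Pruning}

In a thin forest the branching may still be large. Keeping one reason for every failure of refinement creates new nodes, which in turn call for new reasons. The next lemma shows that this process stops after boundedly many rounds.

\begin{lemma}\label{lem.prune}
Let $F$ be $L$-thin with $L\ge K$, and let it respect the guard. Put $\rho=(2L+2)^{K+1}$ and $a=(K+3)^{2^\rho}$. Then the guard is respected by a pruning of $F$ that contains $W$, has at most $a$ nodes of depth at most $2L$, and in which nodes of depth at least $2L$ have at most one child.
\end{lemma}
\begin{proof}
Heights and forks refer to $F$. For every node $x$ that is not a leaf we select at most three {\em default} children. One is a child of greatest height. If $x$ is a fork we also select a child that is a fork, or, if there is none, two children whose longest words are incomparable. A pruning that is closed under default children preserves the height of each of its nodes, and preserves whether it is a fork.

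Call a pair $(u,v)$ {\em hard} if $u$ and $v$ are forks with the same letter, $\hgt(u)\le\hgt(v)$, and $u\not\preceq v$. Let $B$ and $P$ be the least sets of nodes and of pairs such that:
\begin{itemize}
\item $W\subseteq B$, and $B$ is closed under default children;
\item $(w,v)\in P$ whenever $w\in W$ and $v\in B$ has its colour in $Q_w$;
\item if $(u,v)\in P$ is hard, then $\kappa(u,v)\in B$, and $(\kappa(u,v),v')\in P$ for all children $v'\in B$ of $v$.
\end{itemize}
The set $B$ is closed under parents. Let $F'$ be the corresponding pruning. A node of depth at least $2L$ is not a fork and is not in $W$, so it has at most one child in $F'$.

\medskip\noindent{\bf The guard is respected.}
All $(u,v)\in P$ satisfy $u,v\in B$ and $u\not\preceq v$. We show $F'_u\not\preceq F'_v$ by induction on $\hgt(u)$. For a hard pair this follows from the induction hypothesis for $\kappa(u,v)$. If the letters differ, or $\hgt(u)>\hgt(v)$, or $u$ is a fork and $v$ is not, the same is true in $F'$. In the remaining case $u$ is not a fork. Then $F_u\preceq F'_u$, and we conclude from $F'_v\preceq F_v$.

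\medskip\noindent{\bf Counting.}
Let $t_1<\dots<t_k$ be the heights of the nodes of $W$. Let $\mathrm{age}_i(x)$ be the number of ancestors of $x$ whose height is less than $t_i$. The {\em rank} of $x$ is
\[ (\mathrm{age}_1(x),\dots,\mathrm{age}_k(x),\dpt(x)), \]
and ranks are ordered lexicographically. The nodes of depth at most $2L$ have at most $\rho$ ranks. A parent has smaller rank than its children.

We claim that if $(u,v)\in P$ is hard, then $v$ also has smaller rank than $x=\kappa(u,v)$. The pair is generated by a sequence of hard pairs $(u_0,v_0),\dots,(u_e,v_e)=(u,v)$, where $u_0\in W$, and both $u_0,\dots,u_e$ and $v_0,\dots,v_e$ are paths. Let $\hgt(u_0)=t_j$. All ancestors of $u_0$ and of $v_0$ have height at least $t_j$, and $\hgt(u_q)\le\hgt(v_q)$ for all $q$. Therefore
\[ \mathrm{age}_i(v)\le\mathrm{age}_i(u)\le\mathrm{age}_i(x) \qquad\text{for all } i\le j. \]
Moreover $\mathrm{age}_j(v)\le e<e+1=\mathrm{age}_j(x)$. This proves the claim.

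Let $a_q$ be the number of nodes of $B$ of depth at most $2L$ whose rank is among the $q$ smallest. Each such node is in $W$, or is a default child of a node of $B$ of smaller rank, or is $\kappa(u,v)$ for two forks in $B$ of smaller rank. Forks have depth less than $2L$. So $a_0=0$ and $a_{q+1}\le K+3a_q+a_q^2$. It follows that $a_{q+1}+K+3\le(a_q+K+3)^2$, and $a_\rho\le a$.
\end{proof}

\subsection{Shortening}

\begin{lemma}\label{lem.short}
Let $F$ be $L$-thin with $L\ge K$, and let it respect the guard. Suppose that it has at most $a$ nodes of depth at most $2L$, and that nodes of depth at least $2L$ have at most one child. Then the guard is respected by a pruning of $F$ that contains $W$ and has at most $4La^2$ nodes.
\end{lemma}
\begin{proof}
Among the prunings that keep all nodes of depth at most $2L$ and respect the guard, take a smallest one, and call it $F$ again. The subtree at a node of depth $2L$ is a path, which we call a {\em tail}. List $0$ and the heights of the tails in increasing order. We show that consecutive values differ by at most $3L$. Each of the at most $a$ tails then has at most $3La$ nodes, and the lemma follows.

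Suppose that $h$ and $h'>h+3L$ are consecutive values. Call a tail {\em long} if its height exceeds $h$. Let $F'$ be obtained by deleting the leaf of every long tail. We claim that, for all nodes $u$ of depth at most $2L$ and all nodes $v$ of $F'$,
\[ F'_u\preceq F'_v \quad\text{implies}\quad F_u\preceq F_v. \]
Then $F'$ respects the guard, contrary to minimality.

We use induction on $2L-\dpt(u)$. If $\dpt(u)<2L$, then $u$ has the same children in both forests and the induction hypothesis applies to them. If $u$ starts a tail that is not long, then $F_u=F'_u\preceq F'_v\preceq F_v$.

Let $u$ start a long tail. In $F'$ this is a path $\pi$ with at least $h+3L$ nodes, and some path $\pi'$ from $v$ in $F'$ has the same word. At most $2L$ nodes of $\pi'$ have depth less than $2L$. So at least its last $h+L$ nodes lie in one tail, which is therefore long. Hence both $\pi$ and $\pi'$ can be extended by one node in $F$. The last $L$ nodes of $\pi$ and of $\pi'$ lie in tails and spell the same word. As $F$ is $L$-thin, the two added nodes have the same letter. So the longest word of $u$ in $F$ is a word of $v$ in $F$, and $F_u\preceq F_v$.
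\end{proof}

Applying Lemmas \ref{lem.copy}, \ref{lem.prune} and \ref{lem.short} in turn gives a variant with at most $4La^2$ nodes that respects the guard. This proves Theorem \ref{thm.small}.

\section{Complexity}\label{sec.compl}

\subsection{Disunification is elementary}

\begin{theorem}\label{thm.main}
Every solvable $\EL$ disunification problem has a solution of size at most five-fold exponential in $|\Gamma|$. Hence disunification in $\EL$ is decidable in elementary time.
\end{theorem}
\begin{proof}
Given a solution, form the forest $F$ and the guard of Section \ref{sec.forest}. If $F$ is empty, apply Proposition \ref{prop.back} to $F$ itself. Otherwise $c\le|\Sigma|\cdot2^n$ and $K\le n^{n+2}$ are at most exponential in $|\Gamma|$. In Theorem \ref{thm.small}, both $L$ and $L^{O(K)}$ are then at most triply exponential. So a variant of at most five-fold exponential size respects the guard, and Proposition \ref{prop.back} turns it into a solution. To decide solvability, try all substitutions up to that size. Each can be checked in polynomial time by Proposition \ref{prop.subs}.
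\end{proof}

Unlike unifiability, solvability may depend on which letters are available. This causes no difficulty.

\begin{corollary}\label{cor.inf}
Disunification remains decidable if solutions may use, besides $\Sigma$, infinitely many further concept names, or infinitely many further role names, or both.
\end{corollary}
\begin{proof}
Given a solution, form $F$ and the guard as before. Call letters outside $\Sigma$ {\em foreign}. For each $w\in W$ such that $F_w$ contains a foreign letter, choose a node $x_w$ of $F_w$ that carries one. Relabel the chosen nodes with pairwise different foreign letters. Relabel all other nodes with foreign letters by one further concept name or one further role name. In doing so, replace names by names and roles by roles, and keep the recorded types. Define the sets $Q_w$ from the types as before.

The guard is still respected. If $F_w$ has no foreign letter, a homomorphism from it is also one in the original forest. Otherwise a homomorphism must fix $x_w$, and hence $w$.

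The proof of Proposition \ref{prop.back} uses letters only to compare them with letters of $\Gamma$, and to see that concept names occur at leaves. So it applies to the relabelled forest. Thus $n^{n+2}+1$ further letters of each available kind suffice, and Theorem \ref{thm.main} applies.
\end{proof}

In modal terms, a multiple-conclusion rule of the minimal strictly positive modal logic is admissible iff no substitution makes all its premises valid and all its conclusions invalid. So admissibility of such rules is decidable as well.

\subsection{Disunification is \NEXP-hard}

\begin{theorem}\label{thm.hard}
Disunification in $\EL$ is \NEXP-hard, even for conjunctions of subsumptions and one negated subsumption, over two role names.
\end{theorem}

We reduce from the following problem. An instance is a sentence $\forall x_1\dots\forall x_m\,\varphi$, where $\varphi$ is a Boolean combination of the variables $x_j$ and of expressions $O(x_{i_1},\dots,x_{i_k})$, with $k,m\ge1$. The question is whether some oracle $O:\{0,1\}^k\to\{0,1\}$ makes the sentence true. This is \NEXP-hard, already when three such expressions are used \cite[Prop.~4.2]{BFL91}. We assume that $\varphi$ is in negation normal form.

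A {\em test} is a tuple of terms $(P_0,\dots,P_m;M)$. It {\em succeeds} under $\sigma$ if some tree refines every $\sigma(P_j)$ but does not refine $\sigma(M)$. We call such a tree a {\em witness}. Write $[C,D]$ for $\exists r.C\sqcap\exists s.D$. For tests $T=((P_j)_j;M)$ and $T'=((P'_j)_j;M')$ define
\[
\begin{array}{lcl}
T\vee T' &=& \bigl(([P_j,P'_j])_j\,;\ [M,M']\bigr),\\[2pt]
T\wedge T' &=& \bigl((\exists r.[P_j,P'_j])_j\,;\ \exists r.[M,P'_0]\sqcap\exists r.[P_0,M']\bigr).
\end{array}
\]

\begin{lemma}\label{lem.tests}
$T\vee T'$ succeeds iff $T$ or $T'$ does. $T\wedge T'$ succeeds iff both do.
\end{lemma}
\begin{proof}
We omit $\sigma$. A tree refines all $[P_j,P'_j]$ iff it has root $r$ and its immediate subtrees refine all $P_j$, or it has root $s$ and they refine all $P'_j$. Such a tree fails to refine $[M,M']$ iff one of these subtrees is a witness for $T$, respectively $T'$. This gives the first statement.

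Let $t$ refine all $\exists r.[P_j,P'_j]$. Its immediate subtrees with root $s$ refine $\exists s.P'_0$. So $t\not\preceq\exists r.[M,P'_0]$ iff some immediate subtree with root $r$ has an immediate subtree that is a witness for $T$. The other conjunct is symmetric. Hence a witness for $T\wedge T'$ contains witnesses for both tests. Conversely, witnesses $t_1,t_2$ for $T,T'$ give the witness $\exists r.[t_1,t_2]$.
\end{proof}

\paragraph{Construction of the problem}
Let $\mathcal B$ be a set of $2k$ concept names $B_l^b$, for $1\le l\le k$ and $b\in\{0,1\}$. For $\mathcal S\subseteq\mathcal B$ let $\langle\mathcal S\rangle$ be the tree with root $r$ and the members of $\mathcal S$ as leaves. An address $u\in\{0,1\}^k$ is represented by $a(u)=\langle\{B_1^{u_1},\dots,B_k^{u_k}\}\rangle$. We use a variable $U$ for the oracle, and put $O_\sigma(u)=1$ iff $a(u)\preceq\sigma(U)$. The trees $a(u)$ are pairwise incomparable under $\preceq$, so every oracle is $O_\sigma$ for some value of $U$. Let $D$ be the conjunction, over all $l$, of the trees $\langle\mathcal B\setminus\{B_l^0,B_l^1\}\rangle$.

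For each subformula $\psi$ of the sentence and each $\bar x\in\{0,1\}^m$ we define a test $T(\psi,\bar x)$. Its component $P_j$ for $j\ge1$ depends on $\bar x$ only through $x_j$, and its components $P_0$ and $M$ do not depend on $\bar x$.
\begin{itemize}
\item For the literal saying that $x_j=b$, let $P_j=\top$ if $x_j\ne b$. All other $P_i$, and $P_j$ if $x_j=b$, are $\exists r.\top$. Let $M=\top$.
\item For $O(x_{i_1},\dots,x_{i_k})$ and its negation, let $P_j=\langle\mathcal B\setminus\{B_l^{1-x_j}\mid i_l=j\}\rangle$ for $j\ge1$. For the positive literal let $P_0=U$ and $M=D$. For the negative literal let $P_0=\langle\mathcal B\rangle$ and $M=D\sqcap U$.
\item Conjunctions and disjunctions are translated by $\wedge$ and $\vee$.
\item $T(\forall x_j\psi,\bar x)=T(\psi,\bar x[j\mapsto0])\wedge T(\psi,\bar x[j\mapsto1])$.
\end{itemize}
Each clause preserves the stated dependence on $\bar x$. So each subformula needs only $2m+2$ terms, and for a compound subformula each is built from a constant number of earlier terms. We name each term by a new variable with a defining equivalence. Let $(P_0,\dots,P_m;M)$ be the test for the whole sentence, which does not depend on $\bar x$. The problem $\Gamma$ consists of the defining equivalences and, for a new variable $X$,
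\[ P_0\sqsubseteq X,\quad\dots,\quad P_m\sqsubseteq X,\qquad M\not\sqsubseteq X. \]
It can be computed in polynomial time.

\paragraph{Correctness of the construction}
We show that $T(\psi,\bar x)$ succeeds under $\sigma$ iff $\psi$ is true for $\bar x$ and $O_\sigma$. For the literals $x_j=b$ this holds because no tree refines the empty forest.

For an oracle literal let $u=(x_{i_1},\dots,x_{i_k})$. The trees that refine $P_1,\dots,P_m$ are exactly the refinements of $a(u)$. Such a tree fails to refine $D$ iff it has a leaf for every $l$, that is, iff it is equivalent to $a(u)$. So the positive test succeeds iff $a(u)\preceq\sigma(U)$, and the negative test succeeds iff $a(u)\not\preceq\sigma(U)$. The other cases follow from Lemma \ref{lem.tests}.

By Proposition \ref{prop.subs}, a value of $U$ extends to a solution of $\Gamma$ iff the test for the whole sentence has a witness. So $\Gamma$ is solvable iff some oracle makes the sentence true. This proves Theorem \ref{thm.hard}. \qed

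\medskip

Since NP is strictly contained in \NEXP, disunification does not reduce in polynomial time to unification, dismatching or local disunification.

\section{Conclusions and perspectives}

\paragraph{Conclusions}
Disunification in $\EL$ is decidable, which answers the question of \cite{BBM16}. The positive constraints determine a finite graph, and the negative constraints ask for refinements of that graph that avoid each other. Copying followed by pruning reduces this to the periodic case, where bounds on branching and on length can be proved directly. A single negative constraint already raises the complexity from NP to at least \NEXP.

\paragraph{Recent results}
A recent preprint \cite{Paw26} shows that unification in the modal logic $\mathbf K$, a notational variant of $\mathcal{ALC}$ with one role, is undecidable. So negation can be allowed on constraints, as it is here, but not inside concepts.

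\paragraph{Further research}
We have not determined the exact complexity. Our bounds are far apart, and we made no attempt to optimize the upper one. Disunification modulo cycle-restricted terminologies, for which unification is in NP \cite{BBM12}, is a natural next step. For general terminologies our argument does not apply as it stands, since subsumption is then no longer refinement between finite trees.

\begin{thebibliography}{10}

\bibitem{AC75}
A.V. Aho and M.J. Corasick.
\newblock Efficient string matching: an aid to bibliographic search.
\newblock {\em Communications of the ACM}, 18(6):333--340, 1975.

\bibitem{BBM12}
F.~Baader, S.~Borgwardt, and B.~Morawska.
\newblock Extending unification in $\EL$ towards general {TB}oxes.
\newblock In {\em Proc.\ of 13th KR}. AAAI Press, 2012.

\bibitem{BBM16}
F.~Baader, S.~Borgwardt, and B.~Morawska.
\newblock Extending unification in $\EL$ to disunification: the case of dismatching and local disunification.
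\newblock {\em Logical Methods in Computer Science}, 12(4), 2016.

\bibitem{BKM99}
F.~Baader, R.~K\"usters, and R.~Molitor.
\newblock Computing least common subsumers in description logics with existential restrictions.
\newblock In {\em Proc.\ of 16th IJCAI}, 1999.

\bibitem{BM10}
F.~Baader and B.~Morawska.
\newblock Unification in the description logic $\EL$.
\newblock {\em Logical Methods in Computer Science}, 6(3), 2010.

\bibitem{BN01}
F.~Baader and P.~Narendran.
\newblock Unification of concept terms in description logics.
\newblock {\em Journal of Symbolic Computation}, 31(3):277--305, 2001.

\bibitem{BFL91}
L.~Babai, L.~Fortnow, and C.~Lund.
\newblock Non-deterministic exponential time has two-prover interactive protocols.
\newblock {\em Computational Complexity}, 1:3--40, 1991.

\bibitem{RML}
L.~Bozzelli, H.~van Ditmarsch, T.~French, J.~Hales, and S.~Pinchinat.
\newblock Refinement modal logic.
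\newblock {\em Information and Computation}, 239:303--339, 2014. arXiv:1202.3538.

\bibitem{FJLPW19}
M.~Funk, J.C. Jung, C.~Lutz, H.~Pulcini, and F.~Wolter.
\newblock Learning description logic concepts: when can positive and negative examples be separated?
\newblock In {\em Proc.\ of 28th IJCAI}, 2019.

\bibitem{HHHL25}
V.~Havlena, M.~He\v{c}ko, L.~Hol\'{\i}k, and O.~Leng\'al.
\newblock Negated string containment is decidable.
\newblock In {\em Proc.\ of 50th MFCS}, 2025.

\bibitem{Paw26}
P.~Pawlowski.
\newblock Unification for modal logic {K} is undecidable. {A} short note.
\newblock arXiv:2612.01898, 2026.

\end{thebibliography}

\end{document}
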